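# Cameron's Greedy Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron conjectured in 1999 that, for finite primitive permutation groups, the greedy algorithm finds a base whose size is within a constant factor of the minimum. We disprove this. For all integers $3\le b\le g$ we construct a primitive group of base size $b$ in which every greedy base has size exactly $g$. This determines all possible pairs of base size and greedy base size for primitive groups. Counterexamples occur in every O'Nan–Scott type other than the almost simple and diagonal types. For each $b\ge3$ we also construct primitive groups of base size $b$ and arbitrarily large degree $n$ whose greedy bases all have size at least $(b-2-o(1))\log^* n$.

## 1. Introduction

A *base* for a finite permutation group $G$ is a sequence of points with trivial pointwise stabiliser, and $b(G)$ is the least size of a base. The *greedy algorithm* repeatedly chooses a point in a longest orbit of the stabiliser of the points already chosen, and stops when that stabiliser is trivial. Its outputs are the *greedy bases*. Write $\gamma(G)$ and $\mathcal G(G)$ for the least and greatest size of a greedy base, so that
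$$b(G)\le\gamma(G)\le\mathcal G(G).$$

Blaha [2] proved that $\mathcal G(G)=O(b(G)\log\log n)$ for groups of degree $n$, and gave intransitive examples showing that this is sharp. Cameron [4] proposed that primitive groups behave much better.

**Cameron's Greedy Conjecture.** *There is an absolute constant $c$ such that $\mathcal G(G)\le c\,b(G)$ for every finite primitive group $G$.*

### Previous results

The conjecture has been proved for the following primitive groups.

- Almost simple groups with sporadic socle, with $c=1$ (del Valle [5]).
- Groups of odd order, with $c=1$ (Brenner, del Valle and Roney-Dougal [3]).
- Almost simple groups with alternating socle, apart from certain actions on subsets, with $c=11$ (del Valle and Roney-Dougal [6]).
- Groups of diagonal type, with the sharp constant $c=4/3$ (Huang and Roney-Dougal [8]). Here $\mathcal G(G)\le b(G)+1$.

In the other direction, [3] gives a soluble primitive group with $\mathcal G(G)\ge5$ and $b(G)\le4$, disproving a conjecture of Seress.

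### New results

We show that greedy bases of primitive groups are not bounded by any function of the base size, however ties are broken.

**Theorem A.** *For all integers $3\le b\le g$ there is a primitive group $G$ of affine type with $b(G)=b$ in which every greedy base has size exactly $g$.*

A transitive group with $b(G)\le2$ has $\mathcal G(G)=b(G)$, because its point stabiliser has a regular orbit. So a pair $(b,g)$ of positive integers equals $(b(G),\mathcal G(G))$ for some primitive $G$ **if and only if $b=g$ or $3\le b<g$.**

The failure is not special to affine groups.

**Theorem B.** *Let $L$ be any non-regular primitive group, and let $g$ be any integer. There is a transitive group $P$ such that the primitive group $G=L\wr P$, in product action, satisfies $b(G)\le b(L)+1$ and $\gamma(G)\ge g$.*

In the eight-type version of the O'Nan–Scott theorem, taking $L$ of type HA, AS, SD, HS or TW gives $G$ of type HA, PA, CD, HC or TW, respectively. The conjecture therefore fails in each of these five types. It holds for the diagonal types SD and HS by [8]. Only the almost simple type remains undecided.

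Finally, we prove a primitive counterpart of Blaha's lower bound. Logarithms are to base 2, and $\log^* n$ is the number of times that $\log$ must be applied to $n$ to reach a number at most 1.

**Theorem C.** *For all $b\ge3$ and $r\ge1$ there is a primitive affine group $G$, of degree $n$ say, such that*
$$b(G)=b,\qquad \gamma(G)>(b-2)r,\qquad \log^*n\le r+4+\log^*\big((b-2)r+5\big).$$
*In particular, $\gamma(G)\ge(b-2-o(1))\log^*n$ for fixed $b$ as $r\to\infty$.*

### The idea

A point in a longest orbit of $M\wr S_d$ distributes its coordinates among the $M$-orbits roughly in proportion to their lengths. For suitable $d$, the greedy algorithm is therefore forced to make a poor choice in one coordinate. We arrange that this choice leaves a whole copy of an earlier example untouched, while $d$ is too small to affect the base size. We then iterate.

Longest orbits with forced zero coordinates already appear in the soluble example of [3]. Rizzoli and Thomas [9] recently used towers of wreath products with cyclic and symmetric groups to disprove the common neighbour conjecture for Saxl graphs.

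Our proofs use neither computation nor the classification of finite simple groups. Sections 2 and 3 suffice to disprove Cameron's conjecture.

## 2. Orbits of wreath products

All groups are finite permutation groups. For the trivial group, $b=\gamma=\mathcal G=0$. It is sometimes convenient to let the greedy algorithm continue after the stabiliser has become trivial.

Direct products act on Cartesian products. The longest orbits of $B\times C$ are the products of longest orbits, so a sequence is greedy for $B\times C$ exactly when both of its projections are greedy. Hence
$$\gamma(B\times C)=\max\{\gamma(B),\gamma(C)\},\qquad \mathcal G(B\times C)=\max\{\mathcal G(B),\mathcal G(C)\}.\tag{1}$$
The term *direct factor* always refers to such a product action.

For $A\le\operatorname{Sym}(W)$ and $P\le S_k$, the group $A\wr P$ acts on $W^k$ in product action. We have $(A\wr P)\wr Q=A\wr(P\wr Q)$, where the top group $P\wr Q$ acts imprimitively. Also $b(A\wr P)\ge b(A)$.

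If $L$ is primitive and non-regular and $P$ is transitive, then $L\wr P$ is primitive [7, Lemma 2.7A]. It is affine if $L$ is. Its point stabiliser is $L_\delta\wr P$, so
$$f(L\wr P)=1+f(L_\delta\wr P)\qquad\text{for } f\in\{b,\gamma,\mathcal G\}.\tag{2}$$

A $t$-tuple of points of $W^k$ has an element of $W^t$ in each of its $k$ coordinates. Replacing these elements by their $A$-orbits gives the *word* of the tuple. The orbits of $A\wr P$ on $t$-tuples correspond to the $P$-orbits on words. After applying an element of $A^k$, we may assume that coordinates with the same letter carry the same element of $W^t$. The stabiliser of the tuple is then
$$(B_1\times\dots\times B_k)\rtimes Q,$$
where $B_i\le A$ is the stabiliser of the $i$th coordinate and $Q\le P$ is the stabiliser of the word. We need two cases.

- If $P=C_m$ is regular of prime degree $m$, then $Q=1$ unless the word is constant.
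- If $P=S_k$ and the letter $O$ occurs $k_O$ times, then the stabiliser is permutation isomorphic to
$$\prod_{O:\,k_O>0}A_{w_O}\wr S_{k_O},\qquad\text{where } w_O\in O.\tag{3}$$

Let $\rho_t(A)$ be the number of regular $A$-orbits on $W^t$, so that $b(A)\le t$ if and only if $\rho_t(A)\ge1$. The description above gives the standard formulas (compare [1, Theorem 2.13])
$$\rho_t(A\wr C_m)=\frac{\rho_t(A)^m-\rho_t(A)}m\quad(m\text{ prime}),\qquad \rho_t(A\wr S_d)=\binom{\rho_t(A)}d.\tag{4}$$

The next lemma rests on the classical exchange argument for the mode of a multinomial distribution. Related exchanges are used in [6, 8].

**Lemma 1.** *Let $E\le\operatorname{Sym}(Y)$ and $e\ge1$, and let $x\in Y^e$ lie in a longest orbit of $E\wr S_e$. For each $E$-orbit $O$, let $e_O$ be the number of coordinates of $x$ in $O$.*

*(a) If $e_O>0$ and $|O'|>|O|$, then $e_{O'}>0$.*

*(b) If $\lambda>0$ and $e\ge\sum_O\lfloor\lambda|O|\rfloor$, then $e_O\ge\lfloor\lambda|O|\rfloor$ for every $O$. If $e$ equals this sum, then $e_O=\lfloor\lambda|O|\rfloor$ for every $O$, and $E\wr S_e$ has a unique longest orbit.*

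*(c) If $E$ has more than $e$ longest orbits, then the coordinates of $x$ lie in $e$ distinct longest orbits, and $E\wr S_e$ has at least two longest orbits.*

*(d) $\gamma(E\wr S_e)\ge\gamma(E)$.*

*Proof.* The orbit of $x$ has length $e!\prod_O\big(|O|^{e_O}/e_O!\big)$. Moving one coordinate from $O$ to $O'$ cannot increase this length, so
$$\frac{|O'|}{e_{O'}+1}\le\frac{|O|}{e_O}\qquad\text{whenever } e_O>0.\tag{5}$$
Part (a) follows at once.

For (b), suppose that $e_{O'}<\lfloor\lambda|O'|\rfloor$. Then some $O$ has $e_O>\lfloor\lambda|O|\rfloor$, and so $e_O>\lambda|O|$. This gives $|O|/e_O<1/\lambda\le|O'|/(e_{O'}+1)$, contrary to (5). The second assertion follows by summing over $O$.

For (c), apply (5) with $O'$ a longest orbit having $e_{O'}=0$. It shows that every $O$ with $e_O>0$ is longest and has $e_O=1$. All choices of $e$ distinct longest orbits give orbits of the same length, and there are at least two such choices.

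For (d), use induction on $|E|$, the case $E=1$ being clear. Let $E\ne1$, and take $x$ to be the first point of a shortest greedy base. By (a) and (3), its stabiliser has a direct factor $E_y\wr S_f$, with $f\ge1$ and $y$ in a longest $E$-orbit. Since $E_y<E$, induction and (1) give
$$\gamma(E\wr S_e)\ge1+\gamma(E_y)\ge\gamma(E).\qquad\square$$

## 3. Forcing one extra step

Call $A\le\operatorname{Sym}(W)$ a *seed* if $A$ is non-trivial, fixes a point $0\in W$, and has a unique longest orbit $O^*$.

Given a seed, put $N=|W|\ge3$ and $a=|O^*|\ge2$. Choose a prime $m\ge N^5$, and let $M=A\wr C_m$. For $v\in O^*$, the point
$$z=(0,v,\dots,v)\in W^m$$
has stabiliser $M_z=A\times(A_v)^{m-1}$, and its orbit has length $\beta=ma^{m-1}$. Define
$$d=\sum_O\left\lfloor\frac{|O|}\beta\right\rfloor\ge1,\qquad A^+=M\wr S_d,$$
where $O$ runs over the $M$-orbits on $W^m$. The key point is that $d$ grows only polynomially with $m$.

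**Lemma 2.** $d<(2^{m/2}-2)/m$.

*Proof.* Suppose that $y\in W^m$ has exactly $j$ coordinates outside $O^*$. As $O^*$ is the unique longest $A$-orbit,
$$|y^M|\le m(a-1)^ja^{m-j}\le\beta a\exp(-j/a).$$
Thus $|y^M|\ge\beta$ implies $j\le s$, where $s=\lfloor a\ln a\rfloor\le N^2/2$. Counting the points with $j\le s$ gives
$$d\le\frac1\beta\sum_{j=0}^s\binom mjN^ja^{m-j}\le\frac am\sum_{j=0}^s(mN)^j\le(mN)^s\le m^{3N^2/5}.$$
Since $N\ge3$, we obtain $md+2\le m^{2+3N^2/5}\le m^{N^2}$. Finally,
$$N^2\log m\le m^{2/5}\log m<m/2,$$
because $m\ge243$. $\square$

**Proposition 3.** *If $A$ is a seed, then $A^+$ is a seed and $\gamma(A^+)\ge\gamma(A)+1$. Moreover, if $\rho_t(A)\ge2$, then $\rho_t(A^+)\ge2$.*

*Proof.* The group $A^+$ is non-trivial and fixes the point with all coordinates $0$. Apply Lemma 1(b) with $\lambda=1/\beta$. It shows that $A^+$ has a unique longest orbit, and that each point $x$ of this orbit has exactly one of its $d$ coordinates in $z^M$. In particular, $A^+$ is a seed.

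By (3), the stabiliser of $x$ has $M_z$ as a direct factor, and hence has $A$ as a direct factor. Now (1) gives $\gamma(A^+)\ge1+\gamma(A)$.

If $\rho_t(A)\ge2$, then (4) and Lemma 2 give $\rho_t(M)\ge(2^m-2)/m>d$. Therefore $\rho_t(A^+)=\binom{\rho_t(M)}d\ge2$. $\square$

**Proof of Theorem B.** Let $L$ act on $\Delta$, put $n=|\Delta|$, and let $(\delta_1,\dots,\delta_t)$ be a base with $t=b(L)\ge2$. Put $H=L_{\delta_1}$ and $A=H\wr S_n$. By Lemma 1(b) with $\lambda=1$, the group $A$ is a seed.

The tuples $(\delta,\delta_2,\dots,\delta_t)$, for $\delta\in\Delta$, lie in $n$ distinct regular $H$-orbits. The tuple $(\delta_2,\dots,\delta_t,\delta_1)$ lies in a further one, since $H$ fixes $\delta_1$ and $\delta_t\ne\delta_1$. Thus $\rho_t(H)>n$, and $\rho_t(A)\ge2$ by (4).

Apply the operation $A\mapsto A^+$ repeatedly. By Proposition 3, we obtain a group $H\wr P$, with $P$ transitive, such that $b(H\wr P)\le t$ and $\gamma(H\wr P)\ge g$. The theorem follows from (2). $\square$

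Taking $L=S_3$ already gives primitive groups of base size 3 whose greedy bases are all arbitrarily long.

## 4. Exact greedy base sizes

We now show that, for suitable seeds, the construction adds exactly one step.

Let $\mathcal S(A)$ be the set of pointwise stabilisers in $A$ of sequences of points, including $A$ itself, and put
$$h(A)=\max_{B\in\mathcal S(A)}\mathcal G(B).$$
Say that $A$ *has ties* if, for every $B\in\mathcal S(A)$ and every $w$ in a longest $B$-orbit, the group $B_w$ has at least two longest orbits.

In the next two results, $A$ is a seed with ties, and $m$, $M$, $d$ are as in Section 3. Note that $h(A)\ge1$.

**Lemma 4.** *Let $E\in\mathcal S(M)$ and $1\le e\le d$. Let $y\in W^m$ be a coordinate of a point in a longest orbit of $E\wr S_e$. Then $E_y$ has more than $d$ longest orbits. If $y'$ lies in one of them, then $\mathcal G(E_{y,y'})\le h(A)-1$.*

*Proof.* Up to conjugacy, either $E=B_1\times\dots\times B_m$ with each $B_i\in\mathcal S(A)$, or $E=B\wr C_m$ with $B\in\mathcal S(A)$. In the second case put $B_i=B$ for all $i$. In both cases let $E^0=B_1\times\dots\times B_m$.

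Let $J$ be the set of indices $i$ for which $y_i$ is not in a longest $B_i$-orbit. For each non-empty proper subset $I$ of $J$, modify $y$ by replacing each $y_i$ with $i\in I$ by a point of a longest $B_i$-orbit. The resulting points lie in distinct $E^0$-orbits, all strictly longer than $y^{E^0}$. If $E=B\wr C_m$, then their words are non-constant, so their $E$-orbits are $m$ times as long as their $E^0$-orbits.

In either case, at least $(2^{|J|}-2)/m$ orbits of $E$ are strictly longer than $y^E$. By Lemma 1(a), this number is at most $d$. Lemma 2 now gives $|J|<m/2$. Since $A$ has ties, more than $m/2$ of the groups $D_i=(B_i)_{y_i}$ have at least two longest orbits.

There are two possibilities for $E_y$.

- We have $E_y=D_1\times\dots\times D_m$. This group has at least $2^{m/2}>d$ longest orbits.
- We have $E=B\wr C_m$ and the word of $y$ is constant. After conjugating, all the $D_i$ equal one group $D$, and $E_y=D\wr C_m$. The group $D$ has $\ell\ge2$ longest orbits. The longest $E_y$-orbits are given by the non-constant words in these $\ell$ letters, so there are $(\ell^m-\ell)/m>d$ of them.

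In both cases, if $y'$ is in a longest $E_y$-orbit, then each $y'_i$ is in a longest $D_i$-orbit and
$$E_{y,y'}=\prod_i(D_i)_{y'_i}.$$
Each factor is either trivial or satisfies $\mathcal G((D_i)_{y_i'})\le\mathcal G(D_i)-1\le h(A)-1$. Now apply (1). $\square$

**Proposition 5.** *The group $A^+$ has ties, and $h(A^+)\le h(A)+1$.*

*Proof.* By (3), any $K\in\mathcal S(A^+)$ is a direct product of groups $E\wr S_e$, with $E\in\mathcal S(M)$ and $1\le e\le d$. After one greedy step for $K$, the stabiliser is a direct product of groups $E_y\wr S_f$, with $1\le f\le d$ and $E,y$ as in Lemma 4.

By Lemmas 4 and 1(c), each of these factors has at least two longest orbits. Hence $A^+$ has ties. The same lemmas show that a second greedy step leaves a direct product of groups $E_{y,y'}$, each with $\mathcal G(E_{y,y'})\le h(A)-1$. Thus $\mathcal G(K)\le2+(h(A)-1)$. $\square$

It remains to find a starting group for each base size.

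**Lemma 6.** *Let $t\ge2$. If $t$ is even, let $A=\mathrm{Sp}_t(3)$ act on $W=\mathbb F_3^t$. If $t$ is odd, let $A=\mathrm{GU}_t(2)$ act on $W=\mathbb F_4^t$. Then $A$ is a seed with ties, $b(A)=h(A)=t$, and $\rho_t(A)\ge2$.*

*Proof.* Write $(\,,)$ for the form. The members of $\mathcal S(A)$ are the pointwise stabilisers $A_{(U)}$ of subspaces $U$.

If $U\ne W$, choose $0\ne u\in U^\perp$. Take $\mu=1$ if $(u,u)=0$, and take $\mu\in\mathbb F_4\setminus\mathbb F_2$ otherwise. Then $v\mapsto v+\mu(v,u)u$ is a non-trivial isometry fixing $U$ pointwise. So the bases for $A$ are exactly the spanning sequences of $W$. Until a base is reached, each greedy point lies outside the span of the points already fixed. Hence $b(A)=h(A)=t$. There are vector space bases with different Gram matrices, so $\rho_t(A)\ge2$.

Every $A_{(U)}$-orbit lies in a coset of $U^\perp$. Witt's theorem [10, Theorem 7.4] says that every isometry between subspaces of $W$ extends to $W$. Thus two vectors $v,v'\notin U$ are in the same $A_{(U)}$-orbit if and only if $v-v'\in U^\perp$ and $(v,v)=(v',v')$. Consider three cases.

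*Case 1: $U\not\le U^\perp$.* Translation by a vector of $U\setminus U^\perp$ commutes with $A_{(U)}$ and moves every coset of $U^\perp$. So $A_{(U)}$ has at least two longest orbits.

*Case 2: $A$ is symplectic and $0\ne U\le U^\perp$.* Each of the $|U|-1\ge2$ cosets of $U^\perp$ other than $U^\perp$ itself is an orbit. Again there are at least two longest orbits.

*Case 3: $A$ is unitary and $U\le U^\perp$.* The space $U^\perp/U$ is non-degenerate of odd dimension, say $k$. In orthonormal coordinates, a vector of this space is non-isotropic exactly when it has an odd number of non-zero entries. There are $(4^k+2^k)/2$ such vectors, all of norm 1. Hence the non-isotropic vectors of $U^\perp$ form a single orbit, of length greater than $|U^\perp|/2$.

For any other coset $v+U^\perp$, choose $u\in U$ with $(v,u)+(u,v)=1$. Translation by $u$ interchanges the isotropic and non-isotropic vectors of that coset, so its orbits have length $|U^\perp|/2$. Thus in Case 3 there is a unique longest orbit, and it consists of non-isotropic vectors.

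The symplectic group is transitive on non-zero vectors, so it is a seed. The unitary group is a seed by Case 3 with $U=0$. Finally, for any $U$ and any $w$ in a longest $A_{(U)}$-orbit, the subspace $U+\langle w\rangle$ falls under Case 1 or Case 2. So $A$ has ties. $\square$

**Proof of Theorem A.** Put $t=b-1$ and take $A$ as in Lemma 6. This group is irreducible on $W$ over the prime field; in the unitary case, note that it contains the scalars $\mathbb F_4^\times$. So $L=W\rtimes A$ is a non-regular primitive affine group.

Apply the operation $A\mapsto A^+$ exactly $j=g-b$ times, obtaining $K=A\wr P$ with $P$ transitive. By Proposition 3, $\rho_t(K)\ge2$. Since also $b(K)\ge b(A)$, we have $b(K)=t$. Propositions 3 and 5 give
$$t+j\le\gamma(K)\le\mathcal G(K)\le h(K)\le t+j.$$
By (2), the primitive affine group $G=L\wr P$ has $b(G)=b$ and $\gamma(G)=\mathcal G(G)=g$. $\square$

## 5. A lower bound of order $b\log^*n$

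For Theorem C we use a second construction, in which each wreath layer forces $t=b-2$ extra steps.

Fix $t\ge1$. Let $V=\mathbb F_3^t$, with basis $v_1,\dots,v_t$, and let $A=\mathrm{GL}(V)$. Put $\varphi(x)=4\sqrt x$, and write $\varphi^s$ for the $s$th iterate of $\varphi$. We use the standard bounds
$$\sum_{j\le pk}\binom kj\le2^{\mathrm H(p)k}\le2^{2k\sqrt p}\qquad(0<p\le\tfrac12),\tag{6}$$
where $\mathrm H$ is the binary entropy function.

**Lemma 7.** *Let $P\le S_k$, $M=A\wr P$ and $Z\subseteq\{1,\dots,k\}$. For $1\le s\le t$, let $y_s\in V^k$ have coordinates $0$ on $Z$ and $v_s$ elsewhere. Suppose that $\eta>0$ satisfies*
$$3^{t|Z|}|P|\le2^{\eta k}\qquad\text{and}\qquad\varphi^t(\eta)\le\tfrac14.$$
*Then for every $e\ge\lfloor2^{\varphi^t(\eta)k}\rfloor$,*
$$\gamma(M\wr S_e)\ge t+\gamma(M_{y_1,\dots,y_t}).$$

*Proof.* Note that $\eta\le\varphi(\eta)\le\dots\le\varphi^t(\eta)\le1/4$. Put $E_s=M_{y_1,\dots,y_s}$. We claim that, for $0\le s\le t$, the stabiliser in $M\wr S_e$ after any $s$ greedy steps has a direct factor permutation isomorphic to $E_s\wr S_f$, for some
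$$f\ge\big\lfloor2^{\varphi^{t-s}(\eta)k}\big\rfloor.$$

This holds for $s=0$. Assume it for $s-1$, and put
$$E=E_{s-1},\qquad x=\varphi^{t-s}(\eta),\qquad\lambda=2^{xk}/|y_s^E|.$$
The next greedy point projects to a point in a longest orbit of the given direct factor. By Lemma 1(b) and (3), it therefore suffices to prove that
$$\sum_O\lfloor\lambda|O|\rfloor\le2^{\varphi(x)k},\tag{7}$$
where $O$ runs over the $E$-orbits on $V^k$.

Let $U_i=0$ for $i\in Z$, and let $U_i=\langle v_1,\dots,v_{s-1}\rangle$ otherwise. The subgroup $E^0=\prod_iA_{(U_i)}$ has index at most $|P|$ in $E$. Each $A_{(U_i)}$ is transitive on $V\setminus U_i$, and $|U_i|\le\frac12|V\setminus U_i|$.

Put $\omega=\prod_i|V\setminus U_i|$. Then $|y_s^E|\ge3^{-t|Z|}\omega$, and so
$$\lambda\omega|P|\le2^{xk}\,3^{t|Z|}|P|\le2^{2xk}.$$

For $J\subseteq\{1,\dots,k\}$, let $Y_J$ be the set of points whose $i$th coordinate lies in $U_i$ exactly when $i\in J$. This set is $E^0$-invariant and has size at most $2^{-|J|}\omega$. Hence any $E$-orbit $O$ meeting $Y_J$ satisfies
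$$\lambda|O|\le\lambda|P|\,2^{-|J|}\omega\le2^{2xk-|J|}.$$
So every orbit contributing to (7) lies in the union of the sets $Y_J$ with $|J|\le2xk$. By (6) and $x\le1/4$,
$$\sum_O\lfloor\lambda|O|\rfloor\le\lambda\omega\sum_{j\le2xk}\binom kj\le2^{(2x+2\sqrt{2x})k}\le2^{4k\sqrt x}.$$
This proves (7), and hence the claim.

Every base for $M\wr S_e$ has at least $b(A)=t$ points. After $t$ greedy steps, there is a direct factor $E_t\wr S_f$ with $f\ge1$. By (1) and Lemma 1(d), at least $\gamma(E_t)$ further steps are needed. $\square$

**Proof of Theorem C.** Put $t=b-2$.

*Construction.* By Bertrand's postulate, there is a prime $m$ with
$$26\cdot2^{tr}<\log m<26\cdot2^{tr}+1.$$
Define
$$\eta_0=\frac{t\log3+\log m}m,\qquad\eta_{j+1}=3\varphi^t(\eta_j).$$
Then $\eta_0\le m^{-1/2}\le2^{-13\cdot2^{tr}}$. Since $\varphi^t(x)\le16x^{2^{-t}}$, induction gives
$$\eta_j\le48^2\,\eta_0^{\,2^{-tj}}\le\tfrac12\qquad(0\le j\le r).$$
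In particular, $\eta_j\le\varphi^t(\eta_j)=\eta_{j+1}/3\le1/6$ for $j<r$.

Let $P_0=C_m$ and $k_0=m$. For $0\le j<r$, put
$$e_{j+1}=\big\lfloor2^{\varphi^t(\eta_j)k_j}\big\rfloor,\qquad d_{j+1}=me_{j+1},\qquad P_{j+1}=P_j\wr S_{d_{j+1}},\qquad k_{j+1}=k_jd_{j+1},$$
where $P_{j+1}$ acts imprimitively. Thus $P_j$ is transitive of degree $k_j$. Put $M_j=A\wr P_j$, so that $M_{j+1}=M_j\wr S_{d_{j+1}}$.

Since $(\log m)/k_j\le\eta_0\le\eta_{j+1}/3$, we have
$$\frac{\log d_{j+1}}{k_j}\le\tfrac23\eta_{j+1}\le\eta_{j+1}-\eta_j.\tag{8}$$
Using $|P_{j+1}|\le(|P_j|d_{j+1})^{d_{j+1}}$, we deduce by induction that
$$3^{tk_j/m}|P_j|\le2^{\eta_jk_j}\qquad(0\le j\le r).\tag{9}$$

*Base size.* We have $\rho_t(A)=1$, so $\rho_t(M_0)=0$ by (4). Hence $b(M_r)>t$.

The tuples $(v_1,\dots,v_t,v)$ for $v\in V$, together with $(0,v_1,\dots,v_t)$, show that $\rho_{t+1}(A)\ge4$. We claim that
$$\rho_{t+1}(M_j)\ge2^{(2-\eta_j)k_j}\qquad(0\le j\le r).$$
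For $j=0$, this follows from (4), since $(4^m-4)/m\ge4^m/(3^tm)$. If it holds for some $j<r$, then (8) gives
$$\rho_{t+1}(M_j)/d_{j+1}\ge2^{(2-\eta_{j+1})k_j}\ge1.$$
The claim for $j+1$ now follows from (4) and the inequality $\binom\rho d\ge(\rho/d)^d$ for $\rho\ge d$. Therefore $b(M_r)=t+1$.

*Greedy bases.* We show by induction on $j\in\{1,\dots,r\}$ that
$$\gamma(M_{j-1}\wr S_e)\ge tj\qquad\text{for all } e\ge e_j.$$
For $j=1$, this follows from $b(A)=t$. Assume it for some $j<r$.

The $k_j$ coordinates of $M_j=M_{j-1}\wr S_{d_j}$ fall into $d_j$ blocks of size $k_{j-1}$. Let $Z$ be the union of $e_j$ of these blocks, so that $|Z|=k_j/m$. By (9), Lemma 7 applies with $M=M_j$ and $\eta=\eta_j$. The tuple $(y_1,\dots,y_t)$ vanishes on exactly $e_j$ blocks. By (3), its stabiliser has $M_{j-1}\wr S_{e_j}$ as a direct factor. Lemma 7 and (1) therefore give $\gamma(M_j\wr S_e)\ge t+tj$ for all $e\ge e_{j+1}$, completing the induction.

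As $d_r\ge e_r$, we conclude that $\gamma(M_r)\ge tr$.

*Conclusion.* Let $G=\mathrm{AGL}_t(3)\wr P_r$, a primitive affine group of degree $n=3^{tk_r}$. By (2), $b(G)=t+2=b$ and $\gamma(G)\ge tr+1$.

By (8), $k_{j+1}\le k_j2^{k_j/3}\le2^{k_j}$. Also $n\le2^{2^{k_r}}$ and $\log\log m\le tr+5$. Hence
$$\log^*n\le2+r+\log^*m\le r+4+\log^*(tr+5).\qquad\square$$

## 6. Remaining questions

Theorem C and Blaha's upper bound leave a gap between $\log^*n$ and $\log\log n$. Is $\mathcal G(G)=O(b(G)\log^*n)$ for all primitive groups of degree $n$?

Our examples are wreath products with very large alternating composition factors. They do not decide whether Cameron's bound holds for all almost simple primitive groups, or for all soluble primitive groups.

## References

1. R. F. Bailey and P. J. Cameron, *Base size, metric dimension and other invariants of groups and graphs*, Bull. London Math. Soc. 43 (2011), 209–242.
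2. K. D. Blaha, *Minimum bases for permutation groups: the greedy approximation*, J. Algorithms 13 (1992), 297–306.
3. S. Brenner, C. del Valle and C. M. Roney-Dougal, *Irredundant bases for soluble groups*, arXiv:2501.03003.
4. P. J. Cameron, *Permutation Groups*, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.
5. C. del Valle, *Greedy base sizes for sporadic simple groups*, arXiv:2408.14139.
6. C. del Valle and C. M. Roney-Dougal, *On Cameron's Greedy Conjecture*, arXiv:2503.23964.
7. J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.
8. H. Y. Huang and C. M. Roney-Dougal, *Greedy bases and relational complexity of diagonal type groups*, arXiv:2605.16032.
9. A. Rizzoli and A. R. Thomas, *Common neighbour conjectures for Saxl graphs fail at every base size*, arXiv:2609.01367.
10. D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.
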